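\documentclass[aps,prd,eqsecnum,12pt,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\lag{\langle}
\def\rag{\rangle}
\def\RE{{\rm Re}\,}
\def\tr{{\rm tr}\,}
\def\cN{{\cal N}}
\def\cH{{\cal H}}

\begin{document}

\title{Exact Expansion of the Stochastic Force Due to a Conformal Quantum Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An exact series is derived for the Gaussian stochastic force $\xi_{ab}$ of a conformally invariant field in the Minkowski vacuum. Its coefficients are independent normal random variables, and its terms are explicit rational functions of the coordinates, each conserved and traceless. No lattice or numerical diagonalization is needed, and Lorentzian smearing of width $\alpha$ amounts to the substitution $t\to t-i\alpha$. An explicit pointwise bound on the truncation error is proved. In a causal diamond of radius $R$, every expansion with relative error $\epsilon\to0$ is shown to need at least $(5/36\pi^2+o(1))(R/\alpha)^4\ln^4(1/\epsilon)$ terms, and this constant is sharp as $R/\alpha\to\infty$. For all $R\ge\alpha$ the explicit series attains the bound up to a factor smaller than 50. A rational metric perturbation is found for each term, which gives realizations of a solution of the smeared, linearized Einstein-Langevin equation.
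\end{abstract}

\maketitle

\section{Introduction}

In stochastic gravity~\cite{HV}, the fluctuations of quantum matter act on the geometry through a classical random source $\xi_{ab}$ in the Einstein-Langevin equation,
\be
 G_{ab}=8\pi\left(\lag\hat T_{ab}\rag+\xi_{ab}\right). \label{EL}
\ee
The source is Gaussian with zero mean. Its covariance is the noise kernel,
\be
 \lag\xi_{ab}(x)\xi_{cd}(x')\rag_s=N_{abcd}(x,x')=\RE\lag\hat t_{ab}(x)\hat t_{cd}(x')\rag ,
\ee
where $\hat t_{ab}=\hat T_{ab}-\lag\hat T_{ab}\rag$ and $\lag\cdots\rag_s$ is the stochastic average.

Much is known at the level of correlation functions. Mart\'\i n and Verdaguer~\cite{MV} computed the Minkowski noise kernel and solved the linearized form of Eq.~\eqref{EL} in Fourier space. The kernel has since been found in closed form in conformally flat spacetimes~\cite{EBRAH,BCAH,ChoHu}, and the curvature correlations induced by conformal fields are known in de Sitter space~\cite{FRV}.

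Less is known about individual realizations. A Fourier integral over white noise is exact, but involves a continuum of random variables. Bates~\cite{Bates} obtained finite expressions by smearing in time with a Lorentzian of width $\alpha$ and diagonalizing the covariance on a random lattice, and later applied the same procedure to a non-Gaussian model~\cite{Bates2}. The resulting Karhunen-Loeve modes are numerical and approximate. No error estimate was given, and the computation of the induced metric was left open.

Here the expansion is obtained exactly. We show that for every $\alpha\geq0$ the smeared force is
\be
 \xi^\alpha_{ab}(t,\vec x)=\RE\sum_I Z_I\,\phi^I_{ab}(t-i\alpha,\vec x), \label{intro-series}
\ee
where the real and imaginary parts of the $Z_I$ are independent standard normal variables and the $\phi^I_{ab}$ are the rational functions of Eq.~\eqref{modes}. The truncation error obeys the bound~\eqref{error}. We then prove that no expansion, on a lattice or otherwise, can improve on the number of terms by more than a constant factor, and we determine the optimal constant for large regions, Eq.~\eqref{optimal}. Finally, Eq.~\eqref{hmode} gives the metric perturbation sourced by each $\phi^I_{ab}$.

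Several of the tools are standard. We use the complex compact picture of conformal field theory~\cite{NRT}, in which the number of stress tensor states at each level is well known~\cite{BBT}. The recursion for their weights is in the spirit of the spectrum generating method of Ref.~\cite{BOO}. The lower bound uses Landau's trace argument~\cite{Landau}. For scalar kernels with rapidly decaying spectra, sharp eigenvalue asymptotics in one dimension go back to Widom~\cite{Widom}, and related estimates in several dimensions appear in Ref.~\cite{JAT}. To our knowledge, the explicit series, its error bound and optimality, and the rational metric modes are new.

Section~\ref{gauss} recalls two facts about expansions of random fields, and Sec.~\ref{snk} gives the smeared noise kernel. The modes are derived in Sec.~\ref{cm}. The series and its error bound are established in Sec.~\ref{esf}, and optimality in Sec.~\ref{opt}. Section~\ref{metric} treats the metric, and Sec.~\ref{disc} discusses the results. We set $\hbar=c=G=1$ and use the signature $(-+++)$. For a spacetime tensor, $|\xi|^2=\sum_{a,b}|\xi_{ab}|^2$ in the inertial frame which defines the smearing.

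\section{Expansions of Gaussian Fields}
\label{gauss}

Let $\xi$ be a centered, mean-square continuous random field on a compact region $O$. Define $\cN_*(\epsilon)$ to be the least $\cN$ for which
\be
 \Big\lag\int_O d^4x\,\Big|\xi-\sum_{i=1}^{\cN}X_if^{(i)}\Big|^2\Big\rag_s\le\epsilon^2\Big\lag\int_O d^4x\,|\xi|^2\Big\rag_s \label{Nstar}
\ee
holds for some real non-random tensor fields $f^{(i)}$ and some real random variables $X_i$. This includes the expansion obtained from any given lattice. If $\nu_1\ge\nu_2\ge\cdots$ are the eigenvalues of the covariance operator on $O$, the minimum of the left side is $\sum_{j>\cN}\nu_j$, attained by the Karhunen-Loeve expansion~\cite{KLT}. In particular,
\be
 \cN_*(\epsilon)\ge\#\Big\{j:\ \nu_j>\epsilon^2\sum_i\nu_i\Big\}. \label{count}
\ee

The second fact converts a factorization of the covariance into a series. Let $B$ be a complex Gaussian white noise, possibly with several components, normalized by $\lag|\int g\cdot dB|^2\rag_s=2\int|g|^2$ and $\lag(\int g\cdot dB)^2\rag_s=0$. Suppose that a family of square integrable functions $g_x$ satisfies
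\be
 \int g_x\cdot\overline{g_{x'}}=\sum_I\phi^I(x)\overline{\phi^I(x')}, \label{factor}
\ee
and that no nonzero square summable sequence $c_I$ gives $\sum c_I\phi^I\equiv0$. Then $g_x\mapsto(\phi^I(x))_I$ extends to an isometry with dense range, hence a unitary map, from the closed span of the $g_x$ to $\ell^2$. The preimages $a^I$ of the standard basis vectors are orthonormal, and $g_x=\sum\phi^I(x)a^I$. Therefore
\be
 \int g_x\cdot dB=\sum_IZ_I\phi^I(x),\qquad Z_I=\int a^I\cdot dB, \label{white}
\ee
and the real and imaginary parts of the $Z_I$ are independent standard normal variables.

\section{Smeared Noise Kernel}
\label{snk}

Write $M_{abcd}=\lag\hat t_{ab}(x)\hat t_{cd}(x')\rag$ for the conformally invariant scalar field in the Minkowski vacuum. In position space~\cite{BCAH,OP},
\be
 M_{abcd}=\frac{1}{3\pi^4X^2}\Big[\tfrac12({\sf H}_{ac}{\sf H}_{bd}+{\sf H}_{ad}{\sf H}_{bc})-\frac{\eta_{ab}\eta_{cd}}{4X^2}\Big],
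 \qquad {\sf H}_{ac}=-\tfrac12\partial_a\partial'_c\ln X, \label{Mx}
\ee
where $X=(x-x')^2$ and $t-t'$ approaches the real axis from below. In momentum space~\cite{MV},
\be
 M_{abcd}=\frac1{480\pi}\int_{{\cal V}_+}\frac{d^4k}{(2\pi)^4}\,e^{ik\cdot(x-x')}P_{abcd}(k),\qquad
 P_{abcd}=\pi_{a(c}\pi_{d)b}-\tfrac13\pi_{ab}\pi_{cd}. \label{Mk}
\ee
Here ${\cal V}_+$ is the interior of the future light cone and $\pi_{ab}=k_ak_b-k^2\eta_{ab}$.

Let $\omega=k^0$, $\kappa=|\vec k|$ and $\mu^2=\omega^2-\kappa^2$. Then $P_{abcd}=\sum_\sigma e^\sigma_{ab}\overline{e^\sigma_{cd}}$, where the $e^\sigma/\mu^2$ are the five spin-two polarization tensors. As a matrix in the norm $|\cdot|$, $P$ has the nonzero eigenvalues
\be
 \mu^4,\qquad \mu^2(\omega^2+\kappa^2),\qquad \tfrac23(\omega^2+\kappa^2)^2+\tfrac13\mu^4 \label{Peig}
\ee
for helicities $\pm2$, $\pm1$ and $0$, respectively. All of them lie between $\mu^4$ and $\frac83\omega^4$.

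Convolution in time with $W(t)=\alpha/[\pi(t^2+\alpha^2)]$ multiplies each Fourier mode by $e^{-\alpha|\omega|}$. On ${\cal V}_+$ this replaces $x$ by $x_\alpha=(t-i\alpha,\vec x)$. The smeared force can thus be written in terms of five white noises on ${\cal V}_+$,
\be
 \xi^\alpha_{ab}(x)=\RE\int_{{\cal V}_+}g_{x_\alpha,ab}\cdot dB,\qquad
 g^\sigma_{x_\alpha,ab}(k)=\frac{e^{ik\cdot x_\alpha}\,e^\sigma_{ab}(k)}{\sqrt{480\pi(2\pi)^4}}. \label{spectral}
\ee
Its covariance is the real part of Eq.~\eqref{Mx} evaluated at $t-t'-2i\alpha$. Its spectral density with respect to $d^4k/(2\pi)^4$, supported on both halves of the cone, is
\be
 \frac{e^{-2\alpha|\omega|}}{960\pi}\,P(k). \label{density}
\ee
At coincident points,
\be
 \lag(\xi^\alpha_{00})^2\rag_s=\frac1{1024\pi^4\alpha^8},\qquad \lag|\xi^\alpha|^2\rag_s=\frac{3}{\pi^4(2\alpha)^8}. \label{variance}
\ee

This differs from the smeared kernel of Ref.~\cite{Bates}, which is built from products of real, separately smeared Wightman functions. That kernel is not the covariance of the time averaged force: its $0000$ component at coincidence is nine times the value in Eq.~\eqref{variance}.\footnote{We read the prefactor $1/12\pi^2$ printed there as $1/12\pi^4$, as its $\alpha\to0$ limit requires.}

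\section{Conformal Modes}
\label{cm}

Fix a length $L>0$, let $r=|\vec x|$, and map spacetime into $\mathbb C^4$ by
\be
 w^A(x)=\frac{(2L\vec x,\ L^2+t^2-r^2)}{D},\qquad D=(L+it)^2+r^2,\qquad \Omega=\frac{2L}D. \label{cayley}
\ee
Capital indices run from 1 to 4 and are contracted with $\delta_{AB}$, without complex conjugation. The denominator has no zeros for ${\rm Im}\,t\le0$. With $\Delta(w,y)=1-2w\cdot y+w^2y^2$, direct substitution gives
\be
 dw\cdot dw=\Omega^2\,dx\cdot dx,\qquad \Delta\big(w(x),\overline{w(x')}\big)=\Omega(x)\overline{\Omega(x')}\,(x-\bar x')^2. \label{conformal}
\ee
To a tensor $F_{AB}(w)$ we associate the spacetime tensor
\be
 F^\sharp_{ab}(x)=\Omega^2\,\partial_aw^A\partial_bw^B\,F_{AB}(w(x)). \label{sharp}
\ee
This is the conformal transformation law of a stress tensor, so $F^\sharp$ is conserved and traceless if and only if $F$ is.

The factors of $\Omega$ in Eq.~\eqref{conformal} drop out of the mixed derivative of the logarithm in Eq.~\eqref{Mx}. Hence $3\pi^4M$ is obtained by applying Eq.~\eqref{sharp} to the first argument, and its complex conjugate to the second argument, of
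\be
 K_{ABCD}(w,y)=\frac1{\Delta^2}\Big[\tfrac12(H_{AC}H_{BD}+H_{AD}H_{BC})-\frac{\delta_{AB}\delta_{CD}}{4\Delta^2}\Big],
 \quad H_{AC}=-\frac12\frac{\partial^2\ln\Delta}{\partial w^A\partial y^C}. \label{K}
\ee
The Taylor series of $K$ has the form $\sum_nK_n$, where $K_n$ is homogeneous of degree $n$, conserved and traceless in each argument, and invariant under $O(4)$. We call $n$ the level. Our task is to diagonalize $K_n$.

Let $\rho=w\cdot w$, and let $\nabla^2$ be the Laplacian in $w$. For $s=0,1,2$, let $\cH_{s\ell}$ be the space of symmetric, traceless, divergence free tensors $Y$ of rank $s$ whose components are harmonic homogeneous polynomials of degree $\ell$, and whose contraction with $w$ vanishes. On the unit sphere these are the scalar, transverse vector and transverse traceless tensor harmonics. They exist for $\ell\ge s$ and form pairwise inequivalent, absolutely irreducible representations of $O(4)$, of dimension $(2-\delta_{s0})[(\ell+1)^2-s^2]$. Explicit bases are known~\cite{harmonics}. We write $\|Y\|^2$ for the mean over the unit sphere of the sum of the squared moduli of the components.

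For $Y\in\cH_{s\ell}$, $\ell\ge2$ and $m\ge0$, define
\begin{subequations}\label{F}
\begin{align}
 F^{2\ell m}_{AB}&=\rho^mY_{AB},\\
 F^{1\ell m}_{AB}&=\frac{2}{(\ell-1)(\ell+3)}\Big[(\ell+2m+3)\rho^m\partial_{(A}Y_{B)}-2m(\ell-1)\rho^{m-1}w_{(A}Y_{B)}\Big],\\
 F^{0\ell m}_{AB}&=\frac{a\rho^m\partial_A\partial_BY+b\rho^{m-1}w_{(A}\partial_{B)}Y+c\rho^{m-2}w_Aw_BY+d\rho^{m-1}\delta_{AB}Y}{(\ell-1)\ell(\ell+2)(\ell+3)},
\end{align}
\end{subequations}
where
\be
\begin{aligned}
 a&=\ell(\ell-1)+6(m+1)(m+\ell+1), &\quad b&=-4m(\ell-1)(3m+2\ell+3),\\
 c&=4m(m-1)\ell(\ell-1), & d&=2m\ell(\ell-1)(m+\ell+2).
\end{aligned}
\ee
These are conserved traceless polynomials of level $n=\ell-2+s+2m$. They are normalized so that contracting $2-s$ indices with $w$ gives $\rho^mY$.\footnote{For $s=0$, tracelessness is $\ell b+c+4d=0$. Conservation is $4m(\ell-1)a+(\ell+2m+2)b+2d=0$ together with $\ell(m-1)b+(\ell+2m+1)c+2(m-1)d=0$. The numerator contracts to $[\ell(\ell-1)a-3d]\rho^mY$. For $s=1$, use $w^A\partial_BY_A=-Y_B$. The divergences of $\rho^m\partial_{(A}Y_{B)}$ and $\rho^{m-1}w_{(A}Y_{B)}$ are then $m(\ell-1)$ and $\frac12(\ell+2m+3)$ times $\rho^{m-1}Y_B$.}

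They also span all conserved traceless homogeneous polynomials $F$. To see this, expand $w^Aw^BF_{AB}$ in terms $\rho^mY$. The terms with $\ell=0,1$ are absent, since $F_{AB}\chi^B$ has zero flux through the unit sphere for the conformal Killing vectors $\chi^B=w^B$ and $\chi^B=2w^Bw^C+(1-\rho)\delta^{BC}$. After subtracting modes with $s=0$, the vector $w^AF_{AB}$ is divergence free and orthogonal to $w$. This class of tensors is preserved by $\nabla^2$ and by multiplication by $\rho$, so the harmonic components of $w^AF_{AB}$ lie in the $\cH_{1\ell}$. The flux condition for rotations removes $\ell=1$. After subtracting modes with $s=1$ we have $w^AF_{AB}=0$, and the same argument expands $F$ in modes with $s=2$.

Each representation occurs at most once at a given level. By Schur's lemma,
\be
 K_{ABCD}(w,y)=\sum_I\lambda_{s\ell m}F^I_{AB}(w)F^I_{CD}(y), \label{Kexp}
\ee
where $I=(s,\ell,m,Y)$ and $Y$ runs over a real orthonormal basis of $\cH_{s\ell}$. It remains to find the weights $\lambda_{s\ell m}$.

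Their dependence on $m$ follows from translation invariance. On conserved traceless tensors, $\nabla^2$ commutes with contraction of one or both indices with $w$. Also $\nabla^2(\rho^mY)=4m(m+\ell+1)\rho^{m-1}Y$ for every integer $m$. Schur's lemma then gives
\be
 \nabla^2F^{s\ell m}=4m(m+\ell+1)F^{s\ell,m-1}. \label{lap}
\ee
Consider the inversion
\be
 ({\cal I}F)_{AB}(w)=\rho^{-4}J_{AC}J_{BD}F_{CD}(w/\rho),\qquad J_{AB}=\delta_{AB}-2w_Aw_B/\rho,
\ee
which maps conserved traceless tensors to conserved traceless tensors. Contracting $2-s$ indices of ${\cal I}F^{s\ell m}$ with $w$ gives $(-1)^s\rho^{-m-\ell-s-2}Y$. Since $\Delta(w/\rho,y)=(w-y)^2/\rho$, applying ${\cal I}$ to the first argument of $K$ produces a function of $w-y$ alone. Its Laplacians in $w$ and in $y$ are therefore equal. Comparing the coefficients of $F^{s\ell m}(y)$, and contracting with $w$, we obtain
\be
 (m+s+1)(m+\ell+s+2)\,\lambda_{s\ell m}=(m+1)(m+\ell+2)\,\lambda_{s\ell,m+1}. \label{rec}
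\ee

To find $\lambda_{s\ell0}$, regard $K_n$ as an integral operator on the real unit sphere with normalized measure. By Eq.~\eqref{Kexp}, its eigenvalue on a mode is $\lambda_{s\ell m}\|F\|^2/\|Y\|^2$. Put $u=(w^1+iw^2,w^3+iw^4)$, $v=du$ and $\varpi=u_1v_2-u_2v_1$. The tensors of level $n$ with the largest charge under $u\to e^{i\beta}u$ are the polynomials of degree $n$ in $u$ and degree two in $v$, all of which are conserved and traceless. Under $SU(2)$ they split into inequivalent irreducible pieces, generated by
\be
 f_s=u_1^{\ell-2}v_1^{2-s}\varpi^s,\qquad \ell=n+2-s\ge2.
\ee
Each piece therefore lies in a single $O(4)$ component. Contraction with $w$ identifies this component as $(s,\ell,0)$, with $Y=u_1^\ell$, $\frac12u_1^{\ell-1}\varpi$ and $f_2$ for $s=0,1,2$. The mean of $|u_1|^{2j}|u_2|^{2j'}$ is $j!\,j'!/(j+j'+1)!$, from which
\be
 \frac{\|f_s\|^2}{\|Y\|^2}=\frac{4(\ell+1)}{\ell-1}\quad(s=0,1),\qquad \frac{\|f_2\|^2}{\|Y\|^2}=1. \label{ratios}
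\ee

The part of $K$ which acts on these tensors is found by discarding $\bar u$ and $\bar v$ in the first argument. Let primes refer to the second argument, and put $U=u\cdot\bar u'$ and $V=v\cdot\bar v'$. Then $\Delta$ becomes $1-U$, and $K$ becomes
\be
 \tfrac14(1-U)^{-6}(V-\varpi\bar\varpi')^2. \label{Knull}
\ee
The identity operator on the same space, at level $n$, has kernel $\frac14(n+1)U^nV^2$. The operator ${\cal C}=\partial_{u_1}\partial_{v_2}-\partial_{u_2}\partial_{v_1}$ satisfies ${\cal C}(U^jV^{j'})=jj'\bar\varpi'U^{j-1}V^{j'-1}$. Expanding Eq.~\eqref{Knull}, we see that $K_n$ acts as
\be
 \frac{1}{n+1}\binom{n+5}5\Big[1-\frac{\varpi\,{\cal C}}{n+5}+\frac{\varpi^2{\cal C}^2}{2(n+4)(n+5)}\Big].
\ee
On $f_0,f_1,f_2$ the eigenvalues of $\varpi{\cal C}$ are $0$, $n+2$, $2(n+1)$, and those of $\varpi^2{\cal C}^2$ are $0$, $0$, $2n(n+1)$. The bracket thus takes the values $1$, $3/(n+5)$ and $12/[(n+4)(n+5)]$. Dividing by the ratios~\eqref{ratios} and solving Eq.~\eqref{rec} yields
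\begin{subequations}\label{weights}
\begin{align}
 \lambda_{0\ell m}&=\tfrac1{480}(\ell-1)\ell(\ell+2)(\ell+3),\\
 \lambda_{1\ell m}&=\tfrac1{160}(\ell-1)(\ell+3)(m+1)(m+\ell+2),\\
 \lambda_{2\ell m}&=\tfrac1{20}(m+1)(m+2)(m+\ell+2)(m+\ell+3).
\end{align}
\end{subequations}
As a check, $K_{ABAB}(\zeta w,w)=9(1-\zeta)^{-8}$ on the real unit sphere, so the traces of $K_0$, $K_1$ and $K_2$ must be $9$, $72$ and $324$. The modes at these levels contribute $9$, $48+24$ and $175+39+90+20$.

\section{Exact Stochastic Force}
\label{esf}

The mode functions of Eq.~\eqref{intro-series} are
\be
 \phi^I_{ab}(x)=\sqrt{\frac{\lambda_{s\ell m}}{3\pi^4}}\;\Omega^2\,\partial_aw^A\partial_bw^B\,F^I_{AB}(w(x)), \label{modes}
\ee
with $w$, $F^I$ and $\lambda_{s\ell m}$ given by Eqs.~\eqref{cayley}, \eqref{F} and~\eqref{weights}. Each is rational, conserved and traceless. We denote its level by $n_I$.

We first establish convergence. Let ${\cal B}$ be the open set of $w\in\mathbb C^4$ such that $\Delta(\zeta w,\bar w)\ne0$ for $|\zeta|\le1$. Cauchy's estimate in $\zeta$, applied to $K_{ABAB}(\zeta w,\bar w)$, shows that $\sum_{n_I=n}\lambda_{s\ell m}|F^I(w)|^2$ decays geometrically in $n$, uniformly on compact subsets of ${\cal B}$. The supremum of a holomorphic function on a compact set is bounded by a constant times its $L^2$ norm on a neighborhood. The expected suprema of the levels of $\sum Z_I\sqrt{\lambda_{s\ell m}}F^I$ are therefore summable. So, almost surely, this series converges locally uniformly on ${\cal B}$, together with all its derivatives.

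For $\alpha>0$ the point $w(x_\alpha)$ lies in ${\cal B}$. Indeed, taking $\vec x$ along the first axis,
\be
 w_\pm\equiv w^4\pm iw^1=\frac{L-\alpha-i(t\mp r)}{L+\alpha+i(t\mp r)},\qquad
 \Delta(\zeta w,\bar w)=(1-\zeta q_+^2)(1-\zeta q_-^2), \label{wpm}
\ee
where $q_\pm=|w_\pm|<1$. By the Cauchy-Schwarz inequality and continuation in $\zeta$, Eq.~\eqref{Kexp} holds for $w,\bar y\in{\cal B}$. This is the factorization~\eqref{factor} for the functions $g_{x_\alpha,ab}$, with $x$, $\alpha>0$ and the indices all regarded as labels.

Moreover, the points $w(x_\alpha)$ with $t=0$, $\vec x$ near zero and $\alpha$ near $L$ fill a real neighborhood of $w=0$. A vanishing square summable combination of the modes therefore has a vanishing Taylor series in $w$, and so has zero coefficients. Equation~\eqref{white} now gives
\be
 \xi^\alpha_{ab}(x)=\RE\sum_IZ_I\,\phi^I_{ab}(x_\alpha), \label{series}
\ee
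with the same independent coefficients for every $\alpha>0$. When $g_{x_\alpha}$ is integrated against a smooth test tensor of compact support, it converges in $L^2({\cal V}_+)$ as $\alpha\to0$. Hence Eq.~\eqref{series} also holds for the unsmeared force, in mean square after integration against such a tensor.

At $\alpha=0$ this is a Karhunen-Loeve expansion on all of Minkowski space, for a suitable inner product. At real points $w=e^{-iT}\hat n$, where $T=\arg D$ and $\hat n$ is a real unit vector. This identifies spacetime, up to a set of measure zero, with $(S^1\times S^3)/\mathbb Z_2$. That space has the positive metric $\bar g=dT^2+d\hat n^2$, volume element $|\Omega|^4d^4x$ and volume $2\pi^3$. In the inner product $\int d^4x\,\bar g^{ac}\bar g^{bd}\psi_{ab}\psi'_{cd}$, integration over $T$ and $\hat n$ shows that the real and imaginary parts of the $\phi^I$ are mutually orthogonal. Their squared norms, which are the eigenvalues, have the finite values $\lambda_{s\ell m}\|F^I\|^2/3\pi$.

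The truncation error can be computed exactly. At the point of Eq.~\eqref{wpm}, put
\be
 A_\pm(\zeta)=\frac1{2\alpha}\,\frac{1-q_\pm^2}{1-\zeta q_\pm^2}.
\ee
The derivative $w_\pm'$ of $w_\pm$ with respect to $t\mp r$ has modulus $(1-q_\pm^2)/2\alpha$, and $|\Omega|^2=|w_+'w_-'|$. In the plane of the first and fourth axes, $\Delta=(1-w_+y_+)(1-w_-y_-)$ with $y_\pm=y^4\mp iy^1$. In the two transverse directions $H_{AC}=\delta_{AC}/\Delta$. It follows that the matrix $\partial_aw^A\,\overline{\partial_cw^C}\,H_{AC}(\zeta w,\bar w)$ has the eigenvalues $A_+^2$, $A_-^2$, $A_+A_-$ and $A_+A_-$. Inserting these in Eq.~\eqref{K} and summing over components gives
\be
 \sum_I\zeta^{n_I}|\phi^I(x_\alpha)|^2=\frac1{3\pi^4}\,A_+^2A_-^2\big(A_+^2+A_+A_-+A_-^2\big)^2. \label{gen}
\ee
At $\zeta=1$ this reproduces Eq.~\eqref{variance}.

Let $\xi^{\alpha,n}$ be the sum of the terms of Eq.~\eqref{series} with $n_I<n$. Its mean-square error is the sum of the coefficients of $\zeta^j$, $j\ge n$, in Eq.~\eqref{gen}. Now $2\alpha A_\pm$ is the generating function of a geometric random variable which is at least $j$ with probability $q_\pm^{2j}$. The right side of Eq.~\eqref{gen} is a sum of nine monomials of degree eight in $A_\pm$, with equal weights. The relative error is thus an average of nine probabilities, each being the probability that a sum of eight independent geometric variables is at least $n$.

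Consider the causal diamond $O_R=\{|t|+r\le R\}$, and choose
\be
 L=\sqrt{R^2+\alpha^2},\qquad \sinh\theta=\alpha/R .
\ee
Throughout $O_R$, Eq.~\eqref{wpm} gives $q_\pm^2\le(L-\alpha)/(L+\alpha)=e^{-2\theta}$. Each geometric variable is then stochastically dominated by an exponential variable of rate $2\theta$, and a sum of eight of these has a Gamma distribution. We conclude that, for every $n\ge1$ and every $x\in O_R$,
\be
 \frac{\lag|\xi^\alpha(x)-\xi^{\alpha,n}(x)|^2\rag_s}{\lag|\xi^\alpha(x)|^2\rag_s}\le e^{-2n\theta}\sum_{j=0}^7\frac{(2n\theta)^j}{j!}. \label{error}
\ee
Adding the dimensions of the $\cH_{s\ell}$ shows that $\xi^{\alpha,n}$ contains $n(n+1)(n+2)(5n+31)/12$ real terms. Relative root-mean-square error $\epsilon$ is therefore reached with
\be
 \cN(\epsilon)=\Big(\frac5{12}+o(1)\Big)\frac{\ln^4(1/\epsilon)}{\theta^4} \label{Nseries}
\ee
terms as $\epsilon\to0$.

\section{Optimal Number of Terms}
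\label{opt}

We now compare Eq.~\eqref{Nseries} with the best possible number $\cN_*(\epsilon)$ for $\xi^\alpha$ on $O_R$. We will show that there is an absolute constant $C$ such that, for every fixed $R\ge\alpha$ and as $\epsilon\to0$,
\be
 \frac5{36\pi^2}-o(1)\ \le\ \frac{\alpha^4\,\cN_*(\epsilon)}{R^4\ln^4(1/\epsilon)}\ \le\ \frac5{36\pi^2}\Big[1+C\Big(\frac\alpha R\Big)^{1/3}\Big]+o(1). \label{optimal}
\ee
The two volumes which enter are $|O_R|=2\pi R^4/3$ and the volume $2\pi\Lambda^4/3$ of the truncated double cone ${\cal V}_\Lambda=\{\kappa<|\omega|<\Lambda\}$.

For the lower bound, fix $0<\delta<1$ and put
\be
 \Lambda=(1-\delta)\alpha^{-1}\ln(1/\epsilon),\qquad \Sigma=\{k:\ \delta<|\omega|<1,\ \kappa<(1-\delta)|\omega|\}.
\ee
Let $Q(k)$ be the orthogonal projector onto the range of $P(k)$ for $k\in\Sigma$, and zero otherwise. Let $T_\Lambda$ be the Fourier multiplier $Q(k/\Lambda)$ compressed to $O_R$, and let $\tau_j\in[0,1]$ be its eigenvalues. If $\check Q$ is the inverse Fourier transform of $Q$, then
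\be
 \tr T_\Lambda=\frac{5|O_R||\Sigma|\Lambda^4}{(2\pi)^4},\qquad
 \tr T_\Lambda^2=\Lambda^4\int d^4y\,\|\check Q(y)\|_{\rm HS}^2\,\big|O_R\cap(O_R+y/\Lambda)\big|.
\ee
Plancherel's theorem and dominated convergence give $\sum\tau_j(1-\tau_j)=o(\Lambda^4)$. Consequently
\be
 \#\{j:\tau_j\ge\tfrac12\}\ge\tr T_\Lambda-2\sum_j\tau_j(1-\tau_j)=(1-o(1))\,\tr T_\Lambda .
\ee

By Eqs.~\eqref{Peig} and~\eqref{density}, the covariance operator is at least $c_\delta\Lambda^4e^{-2\alpha\Lambda}T_\Lambda$ for some $c_\delta>0$. Since $e^{-2\alpha\Lambda}=\epsilon^{2-2\delta}$, the min-max principle shows that, for small $\epsilon$, every $j$ with $\tau_j\ge\frac12$ is counted in Eq.~\eqref{count}. Letting $\epsilon\to0$ and then $\delta\to0$, so that $|\Sigma|\to2\pi/3$, proves the lower bound.

For the upper bound we first express the force through five unconstrained fields. For a symmetric traceless spatial tensor $S_{ij}$, define
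\be
\begin{gathered}
 ({\cal D}S)_{00}=\partial_i\partial_jS_{ij},\qquad ({\cal D}S)_{0i}=\partial_t\partial_jS_{ij},\\
 ({\cal D}S)_{ij}=\partial_t^2S_{ij}-\varepsilon_{ikl}\varepsilon_{jmn}\partial_k\partial_mS_{ln}.
\end{gathered}
\ee
This tensor is conserved and traceless. For $\vec k$ along the third axis, ${\cal D}$ multiplies $S_{3j}$ by $-\omega^2$ and the transverse traceless part of $S$ by $-(\omega^2+\kappa^2)$. These components determine $S$. At timelike $k$, ${\cal D}$ is therefore a bijection onto the five-dimensional range of $P(k)$, and its inverse is $O(\omega^{-2})$. Applying the inverse in Eq.~\eqref{spectral} gives $\xi^\alpha={\cal D}S$, where $S$ is stationary, with spectral density supported in the double cone and bounded by a constant times $e^{-2\alpha|\omega|}$.

Now set
\be
 \delta=(\alpha/R)^{1/3},\qquad \Lambda=(1+\delta)\alpha^{-1}\ln(1/\epsilon),\qquad p=\lceil\alpha\Lambda\rceil,\qquad l=8e\alpha/\delta^2,
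\ee
and take $\epsilon$ small enough that $5\le p\le2\alpha\Lambda$. Cover $O_R$ by the cubes of a grid of side $l$ which meet it. Since $l/R=8e\delta$, their total volume is $(1+O(\delta))|O_R|$.

For each cube we use a cutoff of the standard type~\cite{Hormander}. In each coordinate, convolve the indicator function of a concentric interval of length $(1+\delta/2)l$ with $p$ centered uniform probability densities of width $\delta l/2p$. Let $\chi$ be the product of these four functions. It equals one on the cube and is supported in the concentric cube of side $l'=(1+\delta)l$. Each uniform density contributes a factor of modulus at most $4p/(\delta l|k_a|)$ to the Fourier transform, so
\be
 |\tilde\chi(k)|\le l'^4\Big(\frac{\delta\Lambda}{e\,|k|_\infty}\Big)^p,\qquad |k|_\infty=\max_a|k_a|. \label{cutoff}
\ee

Write $S=S_<+S_>$, where $S_<$ contains the momenta in ${\cal V}_\Lambda$. Expand $\chi S_<$ in a Fourier series on the cube of side $l'$, and keep the momenta within $|\cdot|_\infty$-distance $\delta\Lambda$ of ${\cal V}_\Lambda$. The number of real terms kept is
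\be
 5\Big(\frac{l'\Lambda}{2\pi}\Big)^4\frac{2\pi}3\,\big(1+O(\delta)+o(1)\big). \label{percube}
\ee
By Eq.~\eqref{cutoff}, a discarded coefficient at distance $z\ge\delta\Lambda$ has variance at most a constant times $e^{-2p}(\delta\Lambda/z)^{2p}$. The discarded series thus has mean-square $H^2$ norm $O(\Lambda^8e^{-2\alpha\Lambda})$ on the cube, and the same bound holds for $S_>$. This is $o(\epsilon^2)$, since $e^{-2\alpha\Lambda}=\epsilon^{2+2\delta}$.

Applying ${\cal D}$ to the terms kept and restricting each to its own cube gives an expansion which satisfies Eq.~\eqref{Nstar}. Summing Eq.~\eqref{percube} over the cubes completes the proof of Eq.~\eqref{optimal}.

Equations~\eqref{Nseries} and~\eqref{optimal} together give, for all $R\ge\alpha$,
\be
 \limsup_{\epsilon\to0}\frac{\cN(\epsilon)}{\cN_*(\epsilon)}\le3\pi^2\Big(\frac{\sinh\theta}{\theta}\Big)^4<50 .
\ee
The explicit series is thus optimal up to a factor independent of the size of the region, the smearing width and the accuracy.

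There is also a simple non-asymptotic limit on short expansions. By Eqs.~\eqref{Peig} and~\eqref{density}, no covariance eigenvalue exceeds $2/(45\pi e^4\alpha^4)$. By Eq.~\eqref{variance}, $\cN$ terms can then capture at most a fraction $2.16\,\cN\alpha^4/|O|$ of the variance in a region $O$. For $\alpha=0.1$ on the unit hypercube, the 450 independent shape functions of a 50 point lattice, as used in Ref.~\cite{Bates}, capture less than a tenth of it.

\section{Induced Metric Perturbations}
\label{metric}

In position space $\pi_{ab}=\eta_{ab}\Box-\partial_a\partial_b$, and $P$ becomes a fourth order differential operator. Up to normalization it is the linearized Bach tensor~\cite{MV}, and on conserved traceless tensors it reduces to $\Box^2$. The same operator in the variables $w$ reduces to $(\nabla^2)^2$ on such tensors. By Eq.~\eqref{lap}, it maps $F^{s\ell,m+2}$ to $16(m+1)(m+2)(m+\ell+2)(m+\ell+3)F^{s\ell m}$.

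The Bach tensor of a metric $\Omega^{-2}g$ is $\Omega^2$ times that of $g$. This is an algebraic identity in the metric, the conformal factor and their derivatives, so it holds for the complex map~\eqref{cayley}. Linearizing it, we find that
\be
 \gamma^I_{ab}=\sqrt{\frac{\lambda_{s\ell m}}{3\pi^4}}\;
 \frac{\Omega^{-2}\,\partial_aw^A\partial_bw^B\,F^{s\ell,m+2}_{AB}(w)}{16(m+1)(m+2)(m+\ell+2)(m+\ell+3)} \label{gamma}
\ee
satisfies $P\gamma^I=\phi^I$, where the same harmonic $Y$ is used on both sides.

The Bach operator factors through the linearized Einstein tensor $G^{(1)}$, as is familiar from the second order form of Weyl gravity~\cite{BBT}. Explicitly,
\be
 G^{(1)}_{ab}[\Box\gamma]=-\tfrac12\big(\pi_a{}^c\pi_b{}^d-\pi_{ab}\pi^{cd}\big)\gamma_{cd},\qquad G^{(1)}_{ab}[f\eta]=\pi_{ab}f .
\ee
Since $\gamma^I$ is traceless, $\pi^{cd}\gamma^I_{cd}=-\partial^c\partial^d\gamma^I_{cd}$. The rational tensor
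\be
 h^I_{ab}=-2\Box\gamma^I_{ab}-\tfrac23\eta_{ab}\,\partial^c\partial^d\gamma^I_{cd} \label{hmode}
\ee
therefore obeys $G^{(1)}[h^I]=P\gamma^I=\phi^I$ exactly.

It remains to include the response of $\lag\hat T_{ab}\rag$ to the perturbation. Mart\'\i n and Verdaguer~\cite{MV,HV} showed that the linearization of Eq.~\eqref{EL} about Minkowski space involves the metric only through $G^{(1)}_{ab}$. When $G^{(1)}_{ab}$ is traceless, it reads $\Phi(k)\tilde G^{(1)}_{ab}(k)=8\pi\tilde\xi_{ab}(k)$ in Fourier space. For the conformal scalar field, $\Phi(-k)=\overline{\Phi(k)}$ and
\be
 \Phi(k)=1-\frac{\mu^2}{120\pi}\Big[\ln\frac{\mu^2}{\mu_0^2}-i\pi\Big]\quad\text{on }{\cal V}_+,
\ee
where $\mu_0$ is fixed by the renormalized coupling of the squared Weyl tensor. This function tends to one as $\mu\to0$ and has imaginary part $\mu^2/120$, so $1/\Phi$ is bounded on ${\cal V}_+$.

With the orthonormal functions $a^I$ of Eq.~\eqref{white}, define
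\be
 h_{ab}(x)=8\pi\,\RE\sum_IZ'_I\,h^I_{ab}(x_\alpha),\qquad Z_I'=\int_{{\cal V}_+}\Phi^{-1}a^I\cdot dB. \label{h}
\ee
The $Z'_I$ are jointly Gaussian, and $\lag|\sum c_IZ'_I|^2\rag_s\le2\sup|\Phi|^{-2}\sum|c_I|^2$. This is the only property of the coefficients needed in the convergence argument of Sec.~\ref{esf}. Also, because $\lambda_{s\ell m}$ is nondecreasing in $m$, $\Omega^4\gamma^I$ equals the mode with $m$ replaced by $m+2$, times a constant smaller than one. For $\alpha>0$ the series~\eqref{h} therefore converges almost surely, locally uniformly and with all derivatives. Term by term,
\be
 G^{(1)}_{ab}[h](x)=8\pi\,\RE\sum_IZ'_I\phi^I_{ab}(x_\alpha)=8\pi\,\RE\int_{{\cal V}_+}\Phi^{-1}g_{x_\alpha,ab}\cdot dB .
\ee
This is a traceless stationary field, and the multiplier $\Phi$ maps it to $8\pi\xi^\alpha_{ab}$. Thus $h_{ab}$ solves the smeared, linearized Einstein-Langevin equation, including its dissipative term. It is a particular solution, which need not itself be stationary, and a free gravitational wave may be added to it.

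Truncating Eq.~\eqref{h} changes its Einstein tensor, in mean square, by at most $(8\pi)^2\sup|\Phi|^{-2}$ times the error in the force. Moreover, $|\Phi^{-1}-1|$ is bounded by a constant times $\mu^2(1+|\ln\mu|)$. When $\alpha$ is large in Planck units, replacing $Z'_I$ by the independent coefficients $Z_I$ therefore changes the Einstein tensor by a relative root-mean-square amount $O(\alpha^{-2}\ln\alpha)$.

\section{Discussion}
\label{disc}

We have written the Gaussian stochastic force of a conformal scalar field in the Minkowski vacuum as an exact series of rational tensors. A realization is produced by drawing independent normal numbers and evaluating Eq.~\eqref{series}. One draw describes the same realization at every smearing width, and every truncation is exactly conserved and traceless. The error is controlled at each point by Eq.~\eqref{error}, and the number of terms is optimal up to a bounded factor. The constant in Eq.~\eqref{optimal} counts five polarizations for each phase space cell inside the light cone, up to the frequency $\alpha^{-1}\ln(1/\epsilon)$.

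The expansion of the force applies more widely. Conformal invariance fixes the stress tensor two point function up to a constant~\cite{OP}. The series therefore holds for any unitary four-dimensional conformal field theory after a rescaling, by $\sqrt6$ for a massless Dirac field and by $\sqrt{12}$ for the Maxwell field~\cite{NRT}. For a metric $a^2\eta_{ab}$ in the conformal vacuum, the noise kernel acquires a factor $a^{-2}$ at each point~\cite{EBRAH,ChoHu}. The modes $a^{-2}\phi^I_{ab}$ then give the force in de Sitter space and in every spatially flat Robertson-Walker universe. In that setting the smearing acts on $a^2\xi_{ab}$ in conformal time.

Three limitations should be noted. Equation~\eqref{optimal} identifies the optimal constant only in the limit of large $R/\alpha$, and the explicit series does not attain that constant. The metric has been obtained only to linear order about Minkowski space. Finally, we have treated the Gaussian force which defines the standard theory. The higher moments of the quantum stress tensor are far from Gaussian~\cite{FFR}, so the series should not be used to estimate the probability of rare, large fluctuations.

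\end{document}
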